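# Near-linear kernels for 3-leaf power editing, deletion and completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give kernels with $O(k\log^2k)$ vertices for all three edge modification problems towards 3-leaf powers. For editing and deletion the kernel also has only $O(k\log^2k)$ edges, which is optimal up to the factor $\log^2k$ unless P = NP.

## 1. Introduction

A graph is a *3-leaf power* if its vertices are the leaves of a tree and two vertices are adjacent exactly when their distance in the tree is at most 3. Given $(G,k)$, the problem **Editing** (also called Closest 3-Leaf Power) asks whether changing at most $k$ adjacencies makes $G$ a 3-leaf power. **Deletion** allows only edge deletions, and **Completion** only edge insertions.

A *kernel* is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$ of the same problem, of size bounded by a function of $k$.

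**Previous results.** Dom, Guo, Hüffner and Niedermeier [7] proved fixed-parameter tractability. Bessy, Paul and Perez [4] gave kernels with $O(k^3)$ vertices for the three problems and asked whether this can be improved. Tsur [11] later gave smaller kernels for 3-leaf power modification problems. To our knowledge, the best previous bound for the edge problems is his $O(k^2)$ vertices. We quote that bound from memory, without access to the text of [11]; no proof below depends on it.

**Theorem 1.** *Editing, Deletion and Completion each have a deterministic kernel with $O(k\log^2k)$ vertices. For Editing and Deletion, the number of edges and the new parameter $k'$ are also $O(k\log^2k)$.*

The output is an ordinary unweighted graph. We also reduce Editing to a vertex-weighted instance with at most $88k$ vertices and the same parameter (Corollary 5), and prove that the edge bound is nearly optimal (Proposition 13).

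Theorem 1 has three limitations. The running time is polynomial, whereas in [4] it is linear. The parameter may increase, as the definition of a kernel permits; for Completion, $k'=O(k^2\log^4k)$. Finally, we do not reach $O(k)$ vertices.

**Method.** Weighted versions of the rules of [4] leave $O(k)$ classes of vertices with equal neighbourhoods (Section 3). These classes can still be large. The main structural step shows that only $O(k)$ of their vertices need individual treatment, and restricts which vertices these can be (Section 4). We then express the problem as a short Boolean formula (Section 5) and reduce the formula back to the graph problem (Section 6). Returning through an NP-hardness reduction is a known device [6]. Here the whole round trip loses only a factor $O(\log^2k)$.

We assume $2\le k\le|V(G)|^2$, since other instances can be solved in polynomial time. To *reject* is to output a fixed no-instance.

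## 2. Models and weights

A *model* on a set $V$ is a forest together with a map $\varphi$ from $V$ to its nodes. The preimage of a node is its *bag*, which may be empty. The *graph of the model* joins two distinct vertices when their nodes are equal or adjacent. The 3-leaf powers are exactly the graphs of models [7]. A model can be restricted to any subset of $V$.

We use two immediate facts about the graph of a model.

* **(F1)** Vertices in the same bag are *true twins*: they have equal closed neighbourhoods.
* **(F2)** The common neighbours of two vertices in different bags form a clique. If the two vertices are nonadjacent, their common neighbours lie in one bag.

Give the vertices of $G$ positive integer weights $w$, initially all 1. Write $w(Y)$ for the total weight of a set $Y$.

A model with graph $H$ *edits* the pairs in $E(G)\triangle E(H)$. Editing $uv$ costs $w(u)w(v)$, or $\infty$ if the problem forbids that edit. The *cost* of the model is the sum over its edited pairs, and $\mathrm{opt}(G)$ is the minimum cost. The question is whether $\mathrm{opt}(G)\le k$. A vertex is *affected* if it lies in an edited pair.

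## 3. Reduction to $O(k)$ classes

The following rules adapt those of [4].

* **R1.** Lower any weight exceeding $k+1$ to $k+1$.
* **R2.** Merge two true twins, adding their weights.
* **R3.** Delete a component that is a tree. If nothing remains, answer yes.
* **R4.** For a vertex $v$, let $U$ be the union of the components of $G-v$ that are trees joined to $v$ by exactly one edge. If $|U|\ge2$, replace $U$ by one vertex of weight $w(N(v)\cap U)$, adjacent only to $v$.

When none of these applies, $G$ consists of a *core* of minimum degree at least two, with at most one *leaf* attached to each core vertex. Let $\ell(v)$ be the weight of the leaf of $v$, or 0 if there is none. The next rule applies to such graphs.

* **R5.** Let $v_0\dots v_m$, with $m\ge8$, be a path in the core whose inner vertices have degree two in the core. Let $U$ consist of the inner vertices and their leaves. For Completion, require that $v_0$ and $v_m$ lie in different components of $G-U$. Replace $U$ by a path of six inner vertices with weights
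$$w(v_1),\ k+1,\ 1,\ \mu,\ k+1,\ w(v_{m-1}),$$
where $\mu=\min\{k+1,\ \min_{1\le i\le m-2}w(v_i)w(v_{i+1})\}$.

**Lemma 2.** *Rules R1–R5 preserve the answer to each problem.*

*Proof.* For R1, a model of cost at most $k$ affects no vertex of weight exceeding $k$. Rule R3 is clear.

For R2, take the twin whose pairs with the remaining vertices cost less per unit of its weight, and move the other twin into its bag. The cost does not increase, so some optimal model keeps the twins together.

For R4, fix a model of $G-U$ and let $B$ be the bag of $v$. In any extension, each $u\in N(v)\cap U$ either loses its edge to $v$ or becomes adjacent to all of $B$. We can realise the cheaper option with no further edits, by placing the trees on new nodes, one per vertex. The resulting cost depends on $U$ only through $w(N(v)\cap U)$.

For R5, call a model *normal* if it is obtained from a model of $G-U$ as follows. Give each vertex of $U$ its own new node. Join the node of each leaf to that of its neighbour. Join the nodes of $v_i$ and $v_{i+1}$ for some set of indices $i$.

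We claim that some optimal model is normal whenever $m\ge7$. This suffices. Indeed, an optimal normal model omits at most one edge between inner vertices, and such an edge is a cheapest one. Whether its cost is at most $k$ therefore depends on $U$ only through $w(v_1)$, $w(v_{m-1})$ and $\mu$. The rule preserves these three values.

Take an optimal model $\varphi$, with graph $H$, and restrict it to $G-U$. For Completion, replace this restriction by the disjoint union of its restrictions to the components of $G-U$. Add $U$ as above, joining the nodes of $v_i$ and $v_{i+1}$ exactly when $v_iv_{i+1}\in E(H)$.

The resulting structure edits only pairs that $H$ edits, and inserts no edge at $v_2,\dots,v_{m-2}$. If it is a forest, we are done. This is always so for Completion.

Otherwise it has exactly one cycle, which passes through $v_1,\dots,v_{m-1}$. For a node $z$ of this cycle, let $w(z)$ be the weight of its bag and $\varphi(z)$ the corresponding node of the original forest. Consecutive nodes of the cycle have equal or adjacent images.

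There are $i\in\{3,4\}$ and a cycle node $z\ne v_i$ with $\varphi(z)=\varphi(v_i)$. This is clear if $\varphi(v_3)=\varphi(v_4)$. Otherwise it holds because a closed walk in a forest must cross the edge $\varphi(v_3)\varphi(v_4)$ a second time.

Orient the cycle so that $z$ is not one of the two nodes immediately preceding $v_i$. Let $y$ precede $v_i$, and let $z^+$ follow $z$. Then $H$ contains all pairs between $y$ and $z$, and all pairs between $v_i$ and $z^+$. These are two distinct pairs of nonconsecutive cycle nodes, and $y,v_i\in\{v_2,\dots,v_5\}$. Hence all these edges were inserted, and the new structure saves at least
$$w(y)w(z)+w(v_i)w(z^+)\ \ge\ \min\{w(y)w(v_i),\ w(z)w(z^+)\},$$
by the AM–GM inequality. Removing the cheaper of the cycle edges $yv_i$ and $zz^+$ costs at most this saving and gives a normal model. ∎

Each of R2–R5 decreases the number of vertices, so the rules can be exhausted in polynomial time. From now on $G$ is reduced.

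A *class* is a maximal set $I$ of core vertices with the same open neighbourhood $N_I$ in the core. Each class is independent, $|N_I|\ge2$, and $N_I$ is a union of classes.

**Lemma 3.** *Fix a model of $G$ of cost at most $k$ and restrict it to the core. Every bag contains at most one unaffected vertex. Moreover, there are at most $2k$ classes, called anchored, whose neighbourhoods $N_I$ are distinct bags, such that all other classes together contain at most $38k$ vertices.*

*Proof.* The first statement follows from (F1) and R2.

Delete the nodes with empty bags. Mark a node if its bag contains an affected vertex. There are at most $2k$ marked nodes, holding at most $4k$ vertices. An unmarked node holds a single vertex, whose core neighbourhood is the union of the adjacent bags.

The core has minimum degree two. Thus no unmarked node is isolated, and an unmarked node of degree one is adjacent to a marked node. Call a class anchored if it contains the vertex of an unmarked node of degree one. Its neighbourhood is then a marked bag.

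Delete all unmarked nodes of degree one. The other unmarked nodes keep their degrees, so the remaining forest has at most $2k$ nodes of degree one. It therefore has at most $2k$ nodes of degree at least three, and its unmarked nodes of degree two form at most $4k$ paths.

If one of these paths had nine nodes, R5 would apply. For Completion, the separation condition holds because the graph of the model contains $G$. So the remaining forest holds at most $4k+2k+8\cdot4k=38k$ vertices. ∎

We reject if there are more than $40k$ classes.

## 4. Few vertices need individual treatment

To *hang* a core vertex $v$ on a bag $B$, put $v$ on a new node joined to the node of $B$. Put its leaf, if any, on a further new node joined to the node of $v$. We allow $B$ to be a new empty bag.

### 4.1 Editing

For a class $I$, let $U$ consist of $I$ and its leaves, and put $N=N_I$. Let $\tau_I$ be the minimum cost of editing $G-U$ so that the vertices of $N$ become true twins. This is easy to compute: complete $N$ to a clique, and make each other vertex adjacent to all or none of $N$, whichever is cheaper.

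For a model $\mathcal M$ of $G-U$, let
$$\delta(\mathcal M)=\min_B w(N\triangle B),$$
where $B$ ranges over its bags and the empty set.

**Lemma 4.** *For Editing, if $|I|\ge2\tau_I+1$, then*
$$\mathrm{opt}(G)=\min_{\mathcal M}\big(\mathrm{cost}(\mathcal M)+w(I)\,\delta(\mathcal M)\big).$$

*Proof.* Hanging all of $I$ on the best bag proves "$\le$".

Conversely, let $\mathcal M$ be the restriction to $G-U$ of an optimal model with graph $H$. For a bag $B$ of $\mathcal M$, put $a_B=w(B\cap N)$ and $b_B=w(B\setminus N)$. Call $B$ *good* if $a_B>b_B$, and set
$$\beta=w(N)-\sum_{B\text{ good}}(a_B-b_B).$$

For $v\in I$, the set $N_H(v)\setminus U$ is a union of bags of $\mathcal M$. So the pairs between $v$ and $G-U$ cost at least $w(v)\beta$. They cost at least $w(v)\beta+1$ unless $v$ is adjacent to every good bag. If there is at most one good bag, then $\delta(\mathcal M)=\beta$ and we are done.

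Suppose there are at least two good bags, and let $q$ vertices of $I$ be adjacent to all of them. By (F2), these $q$ vertices form a clique in $H$. Since $\binom q2\ge q-1$,
$$\mathrm{opt}(G)\ \ge\ \mathrm{cost}(\mathcal M)+w(I)\beta+|I|-q+\binom q2\ \ge\ \mathrm{cost}(\mathcal M)+w(I)\beta+2\tau_I. \tag{1}$$

Choose $x\in N$ with probability $w(x)/w(N)$. Obtain $\mathcal M_x$ by moving all of $N$ into the bag of $x$.

First measure costs against the edited graph defining $\tau_I$, in which $N$ consists of true twins. The move preserves the expected cost of the pairs leaving $N$, and makes the pairs inside $N$ cost nothing. Costs against that graph and against $G-U$ differ by at most $\tau_I$. Hence
$$\mathbb E\,\mathrm{cost}(\mathcal M_x)\le\mathrm{cost}(\mathcal M)+2\tau_I.$$

If $x\in B$, then $\delta(\mathcal M_x)\le\min\{b_B,w(N)\}$. Therefore
$$\mathbb E\,\delta(\mathcal M_x)\ \le\ \sum_{B\text{ good}}\frac{a_B}{w(N)}\,b_B+w(N)-\sum_{B\text{ good}}a_B\ \le\ \beta.$$
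By (1), some $x$ satisfies $\mathrm{cost}(\mathcal M_x)+w(I)\delta(\mathcal M_x)\le\mathrm{opt}(G)$. ∎

The proof uses only that $I$ is independent and that each member has neighbourhood $N$, apart from a possible leaf. The lemma therefore applies both before and after the following rule, and shows that the rule is safe.

* **R6 (Editing only).** If $|I|\ge2\tau_I+2$, delete the leaves of two vertices of $I$ and merge these two vertices, adding their weights.

**Corollary 5.** *Editing reduces in polynomial time to a weighted instance with the same $k$, weights at most $k+1$, at most $44k$ core vertices, and at most $88k$ vertices in total.*

*Proof.* Exhaust R1–R6 and consider a model of cost at most $k$. For an anchored class $I$, (F1) shows that $\tau_I$ is at most the cost of the edited pairs meeting $N_I$. These sets $N_I$ are disjoint, so $\sum\tau_I\le2k$ over the anchored classes.

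The anchored classes thus contain at most $\sum(2\tau_I+1)\le6k$ vertices. By Lemma 3, we may reject if the core has more than $44k$ vertices. ∎

### 4.2 Deletion

For a class $I$, put
$$r_I=w(N_I)-\max_{x\in N_I}w(x)\ \ge 1.$$
Call $I$ *large* if $N_I$ is a clique and $|I|>r_I+1$. Put $s_I=r_I+1$ if $I$ is large, and $s_I=|I|$ otherwise.

In a model of cost at most $k$, the affected vertices have total weight at most $2k$. If $I$ is anchored, then $N_I$ is a clique of $G$, since no edge is inserted. It contains at most one unaffected vertex. Hence $\sum r_I\le2k$ over the anchored classes, and Lemma 3 gives
$$\sum_I s_I\le42k. \tag{2}$$
We reject if (2) fails.

**Lemma 6.** *For Deletion, one can compute in polynomial time, for each large class $I$, a set $L_I\subseteq I$ of size $O(r_I\log(r_I+1))$ with the following property. In some optimal model, the vertices of each large class $I$ are hung on a common bag contained in $N_I$, except for at most $r_I+1$ vertices, all of which lie in $L_I$.*

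*Proof.* Fix a large class $I$. Write $N=N_I$ and $r=r_I$, and let $x$ be a heaviest vertex of $N$.

*The list.* The *stages* are the integers $0,1,\dots,r$ and the positive integers $g$ with $|g-w(x)|\le r$.

* Stage 0 has quota $r+1$ and gives $u\in I$ the score $w(u)$.
* Stage $g\ge1$ has quota $\lfloor r/g\rfloor+1$ and gives $u$ the score $w(u)(g-\ell(u))$.

Process the stages in increasing order. Each stage adds to $L_I$ the unlisted vertices of highest score, until its quota is filled or $I$ is exhausted. The quotas sum to $O(r\log(r+1))$.

*Few vertices gain from not being hung.* Take an optimal model, with graph $H\subseteq G$. Let $B$ be a heaviest bag contained in $N$, possibly empty. For $v\in I$, define
$$Y_v=N_H(v)\cap N,\qquad g_v=w(Y_v)-w(B).$$

Root the forest so that $\varphi(x)$ is a root. Let $P_v$ be the bag of the parent of $\varphi(v)$, or the empty set if there is no parent. Every vertex of $P_v$ is a neighbour of $v$, and the leaf of $v$ cannot share a bag with a vertex of $N$. So if $P_v$ meets $N$, it is contained in $N$ and has weight at most $w(B)$. It follows that
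$$g_v\le w(Y_v\setminus P_v).$$

The set $Y_v\setminus P_v$ lies in the bags of $\varphi(v)$ and its children. Distinct vertices of $I$ have distinct, nonadjacent nodes, so these sets are pairwise disjoint.

Such a set contains $x$ only if $\varphi(v)=\varphi(x)$, which happens for at most one $v$. In that case $x\in Y_v\setminus B$, so $|g_v-w(x)|\le r$. The positive values $g_v$ of all other vertices sum to at most $r$. Consequently:

> (∗) Every positive $g_v$ is a stage. For each $g\ge1$, at most $\lfloor r/g\rfloor+1$ vertices satisfy $g_v\ge g$.

Hang on $B$ every $v$ with $g_v\le0$. This does not increase the cost. Call the nodes of the remaining vertices of $I$ *positions*; there are at most $r+1$ of them. The *gain* of the position $\varphi(v)$ is $g_v$.

*Exchanging occupants.* Any hung vertex $u\in I$ can take over a position, with the previous occupant being hung on $B$ instead. Consider a position of gain $g$.

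* If its bag contains no vertex of $N$, the occupant $u$ can keep its leaf on a new adjacent node. Compared with being hung, it saves $w(u)g$. Assign the position to stage 0.
* Otherwise the edge to the leaf must be deleted, and we isolate the leaf. The saving is $w(u)(g-\ell(u))$. Assign the position to stage $g$.

By (∗), the number of positions of stage at least $j$ is at most the quota of stage $j$.

Process the positions in nondecreasing order of stage. We arrange that each position of stage $j$ is occupied by a vertex listed at a stage at most $j$.

Suppose its occupant $v$ is not such a vertex. Then stage $j$ filled its quota with vertices scoring at least as much as $v$. None of them occupies a position of smaller stage, and $v$ occupies one of the positions of stage at least $j$. Hence one of them is hung. Exchanging it with $v$ does not increase the cost.

*All classes at once.* The clique $N_I$ is a union of classes, so it contains no vertex of a large class. Processing $I$ moves only $I$ and its leaves, and moves them only to new nodes or to positions of $I$. It therefore preserves what was established for the other large classes. ∎

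### 4.3 A common formulation

For a set $X$ of core vertices, define a weighted graph $G_X$ as follows. For each class $I\not\subseteq X$, delete the leaves of $I\setminus X$ and merge $I\setminus X$ into one *collective vertex* of weight $w(I\setminus X)$.

A model of $G_X$ is *admissible* if each collective vertex is alone on a node of degree at most one, and no two such nodes are adjacent. Call $X$ *successful* if $|X|\le44k$ and $G_X$ has an admissible model of cost at most $k$.

**Lemma 7.** *If a successful set exists, then $\mathrm{opt}(G)\le k$. Conversely:*

*(a) For Editing and Deletion, one can compute a set $L$ of $O(k\log k)$ core vertices that contains a successful set whenever $\mathrm{opt}(G)\le k$.*

*(b) For Completion, if $\mathrm{opt}(G)\le k$, then some successful set $X$ is a union of classes with $\sum_{I\subseteq X}\binom{|I|}2\le k$.*

*Proof.* Given an admissible model, remove each collective vertex. Hang the vertices it represents on the adjacent bag, or on an empty bag if there is none. This gives a model of $G$ of the same cost.

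(a) For Editing, take $L=X$ to be the whole core, using Corollary 5.

For Deletion, let $L$ consist of the lists $L_I$ and all classes that are not large. Let $X$ consist of the exceptional vertices in Lemma 6 and all classes that are not large. Both size bounds follow from (2). Merging the hung vertices of each large class gives an admissible model.

(b) Take a model of cost at most $k$, with graph $H\supseteq G$. Let $X$ be the union of the classes that are cliques in $H$. Classes are independent in $G$, so $\sum_{I\subseteq X}\binom{|I|}2\le k$. Since $|I|\le1+\binom{|I|}2$, we have $|X|\le41k$.

Any other class $I$ has two vertices that are nonadjacent in $H$. By (F2), $N_I$ lies in one bag, and so $N_I\subseteq X$. Every vertex of $I$ is already adjacent to that whole bag.

Remove all classes outside $X$, with their leaves, and hang each such class $I$ on the bag containing $N_I$. No new pair is edited. Merging each hung class gives an admissible model. ∎

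## 5. A short formula

We build a formula with two parts. A *loader* makes the data of $O(k)$ vertices available, and a *verifier* checks that some subset of them is successful.

An *$m$-formula* is a CNF formula with $O(m)$ variables, some designated as *selectors*, whose clauses are of two kinds:

* $O(m)$ *ordinary* clauses, each with at most three literals;
* any number of *extra implications* $s\Rightarrow\lambda$, where $s$ is a selector and $\lambda$ is a literal of a non-selector variable.

Extra implications are used only for Completion, where they will cost edges but no vertices. A Boolean circuit with $O(m)$ gates of bounded fan-in is expressed by $O(m)$ ordinary clauses, using one variable per gate.

### 5.1 The loader

The next lemma combines an expander with a constant-size gadget, following an idea of Alon and Capalbo [1].

**Lemma 8.** *There are integers $A\ge2$ and $d\le A^{1/8}$, and a real $\gamma\in(0,1)$, with the following property. For every multiple $n$ of $A$, one can construct in time $n^{O(1)}$ a bipartite graph with $n$ left vertices of degree at most $d$ and $n/A$ right vertices, in which every set of at most $\gamma n$ left vertices can be matched into the right side.*

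*Proof.* We use the Ramanujan graphs of [10]. For arbitrarily large constants $D$ and all sufficiently large $n$, they provide, in polynomial time, a $D$-regular graph with between $n$ and $2n$ edges and second eigenvalue at most $2\sqrt D$.

Let this graph have $\nu$ vertices, and put $h=\lceil1.5\sqrt D\rceil$. By the eigenvalue bound, a set $Y$ of at most $\nu/\sqrt D$ vertices spans at most
$$\tfrac12\big(D|Y|^2/\nu+2\sqrt D\,|Y|\big)\le h|Y|$$
edges. By Hall's theorem, any set of at most $\nu/(2\sqrt D)$ edges can be assigned to endpoints so that each vertex receives at most $h$ of them.

Put $c=\lceil2\log_2D\rceil+2$. There is a bipartite gadget with $D$ left vertices of degree at most $c$ and $2h$ right vertices, in which any $h$ left vertices can be matched. Indeed, if each left vertex picks $c$ neighbours independently at random, Hall's condition fails with probability at most $\sum_{s=1}^hD^{2s}2^{-cs}<1$. Fix one such gadget.

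Place a copy of the gadget at each vertex of the expander, identifying its left vertices with the incident edges. Keep $n$ of these edges as our left vertices. Their degrees are at most $d=2c$, and there are $2h\nu\le8hn/D$ right vertices.

Take $A=\lfloor D/(8h)\rfloor$ and pad the right side to size $n/A$. For large $D$ we have $d\le A^{1/8}$. Finally, choose $\gamma\le D^{-3/2}$ so small that $\gamma n<1$ for the finitely many excluded values of $n$. ∎

Number the classes. The *candidates* are the vertices of $L$ for Editing and Deletion, and the vertices of classes of size at most $2\sqrt k$ for Completion. The successful set in Lemma 7 consists of candidates.

Number the candidates class by class. The *record* of a candidate $v$ consists of its number, its class, $w(v)$ and $\ell(v)$. It has $O(\log k)$ bits.

**Lemma 9.** *One can construct in polynomial time a $(k\log^2k)$-formula with $O(k)$ designated blocks of variables, called slots, such that:*

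1. *in every satisfying assignment, each slot is blank or holds the record of a candidate;*
2. *if $\mathrm{opt}(G)\le k$, some satisfying assignment puts the records of all vertices of a successful set into the slots.*

*Extra implications occur only for Completion.*

*Proof.* *Editing and Deletion.* Let $n=O(k\log k)$ be a power of $A$ with $n\ge|L|$ and $\gamma n\ge44k$. Form layers of sizes $n,n/A,n/A^2,\dots$, stopping at the first size below $44k/\gamma$. Join consecutive layers by Lemma 8.

Fix the records of $L$, padded with blanks, on the first layer. Require each later node to hold a blank or a copy of the record at a neighbour in the preceding layer. The last layer provides the slots.

Any set of at most $44k$ records can be carried to the last layer along successive matchings. The network has $O(n)$ nodes and edges, so the constraints need $O(n\log k)$ gates.

*Completion.* Let $n=O(k)$ be a power of $A$ with $\gamma n\ge40k$. For each power of two $t\le2\sqrt k$, we treat the candidate classes with $t\le|I|<2t$ separately. The set in Lemma 7(b) contains at most $40k/t^2$ of these classes.

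Choose $j$ with $A^j\le t^2<A^{j+1}$. Join layers of sizes $n,n/A,\dots,n/A^j$ by Lemma 8, and place the classes on the first layer. Call the nodes of the last layer *registers*. Then:

* there are $O(k/t^2)$ registers;
* each class can reach at most $d^j\le t^{1/4}$ registers by moving forward through the layers;
* any set of at most $40k/t^2$ classes can be assigned to distinct reachable registers, since every layer has at least $n/t^2$ nodes.

For each register, split the classes that reach it into as few *pages* as possible, each with at most $\lceil\sqrt t\rceil$ classes. Add one blank page. Give the register $O(t^{3/2})$ slots, enough for the records of any one page.

Introduce a selector for each page. Ordinary clauses, with auxiliary variables, require each register to select at least one of its pages. Extra implications from each selector fix every bit of the register to the contents of that page, padded with blanks.

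Properties 1 and 2 follow. For each $t$ there are $O(kt^{-1/2})$ slots and $O(kt^{-1/4})$ pages. Summed over the powers of two, both counts are $O(k)$. ∎

### 5.2 The verifier

**Lemma 10.** *One can construct in polynomial time a $(k\log^2k)$-formula that is satisfiable if and only if $\mathrm{opt}(G)\le k$. Extra implications occur only for Completion.*

*Proof.* The graph $G_X$ may have quadratically many edges, so the verifier cannot inspect them all.

*Step 1: a short description of the adjacencies.* Let $Q$ be the subgraph induced by one vertex from each class. For an ordering $u_1,\dots,u_h$ of $Q$, put
$$C_i=N_Q(u_i)\triangle N_Q(u_{i+1}).$$
By symmetry of adjacency, $\sum|C_i|$ counts the changes between 0 and 1 along the rows of the ordered adjacency matrix.

If $\mathrm{opt}(G)\le k$, some model of $Q$ edits at most $k$ pairs. Order the vertices bag by bag, in breadth-first order of its forest. In the graph of this model, every open neighbourhood is a union of at most four intervals. Each edited pair adds at most four changes. This ordering therefore has
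$$\sum|C_i|\le8h+4k\le324k.$$

Compute a minimum spanning tree on $V(Q)$ for the distance $|N_Q(u)\triangle N_Q(v)|$, as in [5]. By the triangle inequality, its preorder is within a factor two of the best ordering. Use this preorder, and reject if $\sum|C_i|>648k$. Now $N_Q(u_1)$ and the lists $C_i$ describe $Q$ in $O(k)$ words of $O(\log k)$ bits.

*Step 2: verification in $O(k)$ word operations.* We describe a nondeterministic random-access program. Its input consists of the description of $Q$, the slots, and the number $\min\{w(I),(44k+1)(k+1)\}$ for each class $I$.

The program guesses $X$ as a list of at most $44k$ nonblank slots with strictly increasing candidate numbers. It then builds the vertex list of $G_X$, obtaining the collective weights by subtraction. Capping $w(I)$ changes a collective weight only when both the true and the computed weight exceed $k$, which is harmless.

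Next it guesses a rooted forest on at most $|V(G_X)|$ nodes, in which parents precede their children. It also guesses a map $\varphi$ and a sorted list $F$ of at most $k$ distinct vertex pairs. Let $H$ be the graph of this model. Adjacency in $H$ can be tested in constant time.

The program checks admissibility and that $\sum_{uv\in F}w(u)w(v)\le k$. For Deletion it checks $F\cap E(H)=\emptyset$, and for Completion it checks $F\subseteq E(H)$. It remains to check that the graph $\widehat G$ with edge set $E(H)\triangle F$ equals $G_X$.

Fix a vertex set $Z$. We claim that, after $O(k)$ preprocessing, an equation
$$\big(N_{\widehat G}(u)\triangle N_{\widehat G}(v)\big)\cap Z=C \tag{3}$$
with an explicit list $C$ can be tested in time $O(1+|C|+\deg_Fu+\deg_Fv)$.

Indeed, $N_{\widehat G}(u)=N_H[u]\triangle\{u\}\triangle N_F(u)$. So (3) says that $(N_H[u]\triangle N_H[v])\cap Z$ equals a set that can be listed within this time. We test each listed vertex for membership and compare cardinalities.

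The cardinality of $(N_H[u]\triangle N_H[v])\cap Z$ takes constant time to find. For this, precompute the number of $Z$-vertices in each bag and in the closed neighbourhood of each node. The closed neighbourhoods of two distinct nodes can meet only in these nodes and their parents. This proves the claim. An equation $N_{\widehat G}(u)\cap Z=C$ is tested in the same way.

The program performs three groups of tests.

1. With $Z=V(G_X)$, every leaf has its prescribed neighbourhood.
2. With $Z$ the set of non-leaves, consecutive vertices of the same class have equal open neighbourhoods in $Z$. A collective vertex counts as a non-leaf and as a member of its class.
3. With $Z$ containing one vertex of each class, the first neighbourhood and the successive differences are those of $Q$.

Tests 2 and 3 determine all adjacencies between non-leaves, and test 1 determines the rest. So the tests succeed exactly when $\widehat G=G_X$. Each vertex serves as $u$ or $v$ in $O(1)$ tests, so the total time is $O(k)$.

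*Step 3: conversion to a circuit.* We use the standard memory-checking method; see [8, 2]. Let the program write its input and initialise its memory first, and make one memory access per step.

Guess the $O(1)$ machine registers after every step, and a tuple (address, time, read/write, value) for every access. Each step can be checked with $O(\log^2k)$ gates, which suffices for multiplication.

Pass the tuples through a Beneš network with guessed switch settings. This network has $O(k\log k)$ two-way switches and realises every permutation [3]. Each switch needs $O(\log k)$ gates. Check that the output is sorted by address and then time. Check also that each read returns the value in the preceding tuple, and that this tuple has the same address.

These checks accept exactly the correct accepting computations, and use $O(k\log^2k)$ gates. Conjoin them with the loader. The result is satisfiable exactly when $\mathrm{opt}(G)\le k$, by Lemmas 7 and 9. ∎

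## 6. Back to graphs

Both constructions below use a few weighted vertices. By the proof of R2, a vertex of weight $W$ can be replaced by a clique of $W$ true twins of weight 1 without changing the optimum.

### 6.1 Editing and Deletion

We adapt the Cluster Editing gadget of Komusiewicz and Uhlmann [9].

**Lemma 11.** *From a 3-CNF formula with $m$ clauses one can construct in polynomial time an instance $(G',k')$ with $O(m)$ vertices and edges and $k'=O(m)$. For both Editing and Deletion, it is a yes-instance exactly when the formula is satisfiable.*

*Proof.* After a constant-factor increase in $m$, every clause has exactly three distinct variables.

Build a graph $\Gamma$ as follows. For a variable with $j$ occurrences, take a cycle of length $6j$ and label its edges alternately true and false. For each occurrence, choose an edge whose label makes that literal true, with all chosen edges vertex-disjoint. For each clause, add a vertex adjacent to both ends of its three chosen edges. The graph $\Gamma$ has $18m$ cycle vertices, $24m$ edges and maximum degree 6.

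Consider a partition of $V(\Gamma)$. Suppose a part has $a$ cycle vertices and $c$ clause vertices, and spans $e$ edges. Define its *value* as $2e-\binom{a+c}2$. Editing $\Gamma$ into the disjoint union of cliques on the parts costs $24m$ minus the sum of the values.

We claim that the value is at most $a/2+2c$. Equality holds exactly when the part is a cycle edge, or a clause vertex together with one of its chosen edges. Note that a part spans at most $a$ cycle edges, and at most $a-1$ if $1\le a\le5$. It spans at most $a$ other edges.

* If $c=0$, the values for $a=1,2,3$ are at most $0,1,1$. For $a\ge4$ the value is at most 0.
* If $c=1$, the values for $a=0,1,2$ are at most $0,1,3$. For $3\le a\le5$ we have $e\le2a-2$, since a clause vertex has at most two neighbours on one cycle; the value is then at most 2. For $a\ge6$ it is at most $4a-\binom{a+1}2\le3$.
* If $c\ge2$, the value is at most $4a-\binom{a+2}2\le2$.

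This proves the claim. Hence every partition costs at least $24m-11m=13m$.

Equality requires a perfect matching on each cycle, with every clause vertex joining one of its chosen edges in that matching. Such a partition exists exactly when the formula is satisfiable, and it uses only deletions.

Put $k'=13m$. Obtain $G'$ by adding a vertex $z$ of weight 6 adjacent to all of $\Gamma$, and $k'+2$ vertices adjacent only to $z$. A partition of cost $k'$ gives a model on a star with centre $\{z\}$. This model has cost $k'$ and uses only deletions.

Conversely, take an Editing model of cost at most $k'$. If $z$ shared its bag with a vertex $x$, each pendant vertex other than $x$ would lose $z$ or gain $x$ as a neighbour. This would cost more than $k'$. So $z$ is alone in its bag, and its neighbours induce a disjoint union of cliques.

Every vertex of $\Gamma$ that is not a neighbour of $z$ pays 6 for that deletion. This covers the cost of deleting all its edges in $\Gamma$. Hence $\Gamma$ has a partition of cost at most $13m$, and the formula is satisfiable. ∎

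### 6.2 Completion

**Lemma 12.** *From an $m$-formula one can construct in polynomial time an equivalent instance of Completion with $O(m)$ vertices and $k'=O(m^2)$.*

*Proof.* Build a graph as follows.

* Each variable gives two adjacent vertices, one for each of its literals.
* Each ordinary clause gives a clique with one vertex per literal occurrence. Each occurrence is joined to the vertex of the opposite literal.
* Each extra implication $s\Rightarrow\lambda$ gives an edge between $s$ and $\neg\lambda$.

Let $\alpha$ be the number of variables plus the number of ordinary clauses. Independent sets have size at most $\alpha$, and size $\alpha$ is attained exactly when the formula is satisfiable.

The graph has a proper 7-colouring. Use two colours for selector literals, two for other literals, and three for positions in clauses.

Let $\Gamma$ consist of seven disjoint copies of this graph, with the colours shifted cyclically from copy to copy. Let $V_1,\dots,V_7$ be its colour classes, and let $n=|V(\Gamma)|=O(m)$. If the formula is satisfiable, some independent set of $\Gamma$ has exactly $\alpha$ vertices in each $V_i$. Otherwise every independent set has fewer than $7\alpha$ vertices.

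To obtain $G'$, turn each $V_i$ into a clique and add vertices $z_0,\dots,z_7$ of weight $W=7n$. For $1\le i\le7$, add the edge $z_0z_i$ and join all of $V_i$ to both $z_0$ and $z_i$. Let $e_0$ be the number of nonadjacent pairs of $G'$ inside $V(\Gamma)$, and put
$$k'=6W(n-7\alpha)+e_0-21\alpha^2.$$
Then $k'\le42n^2+n^2/2<W^2$.

An independent set $J$ of $\Gamma$ defines a Completion model on a star. Its $i$-th outer bag is $\{z_i\}\cup(J\cap V_i)$, and all other vertices lie in the central bag. Its cost is
$$6W(n-|J|)+e_0-\sum_{i<j}|J\cap V_i|\,|J\cap V_j|. \tag{4}$$
If the formula is satisfiable, the balanced independent set gives cost exactly $k'$.

Conversely, a model of cost at most $k'<W^2$ inserts no edge $z_iz_j$. So $z_1,\dots,z_7$ lie on distinct neighbours of the node of $z_0$. Each vertex of $V_i$ must then lie in the bag of $z_0$ or of $z_i$.

Let $J$ consist of the vertices of $\Gamma$ outside the bag of $z_0$. No edge is deleted, so $J$ is independent in $\Gamma$ and the cost is (4). The sum in (4) is at most $21(|J|/7)^2$. Thus $|J|<7\alpha$ would make the cost exceed $k'$, and so the formula is satisfiable.

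If $k'<0$, the formula is unsatisfiable and we output a fixed no-instance. ∎

**Proof of Theorem 1.** Reduce the instance as in Sections 3 and 4, and build the formula of Lemma 10. Apply Lemma 11 for Editing and Deletion, and Lemma 12 for Completion. Every step is deterministic, takes polynomial time and preserves the answer. ∎

## 7. Near-optimality

**Proposition 13.** *Unless P = NP, neither Editing nor Deletion has a kernel with $o(k)$ edges.*

*Proof.* Suppose such a kernel exists. Given $(G,k)$, delete the isolated vertices. If $k\ge|E(G)|$, answer yes. Otherwise apply the kernel and repeat.

While the number of edges exceeds a suitable constant, each round decreases it. Once it is at most that constant, solve the instance by brute force. This is a polynomial-time algorithm for a problem that is NP-hard by Lemma 11. ∎

It remains open whether the logarithmic factors can be removed, and whether an unweighted near-linear kernel can keep $k'\le k$.
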